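\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\CQ}{\mathcal{C}_{\fsl}}
\newcommand{\CQQ}{\widehat{\mathcal{C}}_{\fsl}}
\newcommand{\Crow}{\mathcal{C}^{+}_{\mathfrak{vir}}}
\newcommand{\Cone}{\mathcal{C}^{1}_{\mathfrak{vir}}}

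\begin{document}

\title[The generic Virasoro VOA and the skein relation]
{The Generic Virasoro VOA and Quantum Groups\\ via the Skein Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koshida's theorem that the first-row modules of the
generic Virasoro vertex operator algebra form a ribbon tensor category
equivalent to that of the finite-dimensional type~I modules of $\cU_q(\fsl)$.
We work in the Huang--Lepowsky--Zhang braided monoidal category of
$C_1$-cofinite modules. The roots of one quadratic equation show that the
braiding of the module of weight $h_{2,1}$ obeys the Kauffman skein relation.
The hexagon axiom turns this relation into a duality, the duality gives a
functor from the quantum group, and the functor gives the fusion rules. No
four-point function or $6j$-symbol is computed. We also identify the whole
category of $C_1$-cofinite modules with that of the finite-dimensional type~I
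modules of $\cU_q(\fsl)\otimes\cU_{\tilde q}(\fsl)$, correcting a sign in the
published ribbon structure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In two-dimensional conformal field theory, the degenerate primary fields fuse
like representations of $\fsl$~\cite{BPZ}, and the monodromy of their
correlation functions is described by a quantum group. The theory of vertex
operator algebras (VOA) makes this a statement about two tensor categories.
The side of the VOA is the harder one, because its associativity isomorphisms
are defined by re-expanding four-point functions. Rigidity and the comparison
with the quantum group both involve these isomorphisms. The braiding, in
contrast, can be read from the exponents of three-point functions. We show
that, for the generic Virasoro VOA, the braiding of a single module is enough.

\subsection{Relation to previous work}
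The equivalence studied here is the main result of Koshida~\cite{Ko}. His proof
matches the associativity isomorphisms for all triples of simple modules with
the quantum $6j$-symbols. It takes as input the fusion rules and the
associativity formula of Koshida and Kyt\"ol\"a~\cite{KK}, which rest on the
correlation functions constructed in~\cite{KP}.

The other known routes begin with the general theorem that $C_1$-cofinite
modules form a braided monoidal category in the sense of
Huang--Lepowsky--Zhang~\cite{HLZ}. One of them passes through a coset
construction to the Kazhdan--Lusztig equivalence~\cite{CJORY,CDN}. The shortest
that we can assemble from the literature has four further steps:
\begin{enumerate}
\item the fusion rules and semi-simplicity~\cite{FZ,CJORY};
\item rigidity, by the moderate growth theorems of Etingof--Penneys~\cite{EP}
or McRae~\cite{Mc}, or by solving a hypergeometric equation as
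in~\cite{MY1,MY2};
\item the Kazhdan--Wenzl classification of categories of
$\fsl$-type~\cite{KW}, or the universal property of the Temperley--Lieb
category;
\item the identification of the parameter and of the braiding.
\end{enumerate}
We begin with the same general theorem but go in the reverse order, computing
the braiding first. Rigidity and the parameter then come from a few lines of
algebra (Lemma~\ref{lem:zigzag}). The existence of intertwining operators,
which is the hard half of the fusion rules, and semi-simplicity become
consequences.

\subsection{Overview of the results}
Fix $t\in\C\setminus\mathbb{Q}$, and let $V$ be the universal Virasoro VOA of
central charge $c=13-6(t+t^{-1})$. Put
\begin{equation}\label{eq:h}
 h_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t},\qquad r,s\in\Z.
\end{equation}
For $k,\ell\in\Z_{\geq0}$, let $W_{(k,\ell)}$ be the simple module of highest
weight $h_{k+1,\ell+1}$. The first-row category $\Crow(t)$ consists of the
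finite direct sums of the modules $W_{(k,0)}$. It is a full subcategory of the
category $\Cone$ of $C_1$-cofinite $V$-modules. Let $\CQ(q)$ be the category of
finite-dimensional type~I modules of $\cU_q(\fsl)$, with simple objects $M_k$
and with the braiding $\sigma$ and twist $\theta$ recalled in
Section~\ref{sec:qg}. As in~\cite{EGNO}, tensor categories are rigid, while
monoidal categories need not be.

\begin{thm}\label{thm:row}
The tensor product of $V$-modules, its braiding and the twist
$e^{2\pi\ii L_0}$ make $\Crow(t)$ a ribbon tensor category. It is ribbon
equivalent to $\CQ(q)$, where $q=e^{\pi\ii t}$.
\end{thm}

Next, put $\tilde q=e^{\pi\ii/t}$. Let $\CQQ(q,\tilde q)$ be the tensor
category of finite-dimensional type~I modules of
$\cU_q(\fsl)\otimes\cU_{\tilde q}(\fsl)$, with simple objects
$M_{(k,\ell)}=M_k\otimes\tilde M_\ell$. We give it the braiding and twist
\begin{equation}\label{eq:signed}
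 \sigma_{M_{(k,\ell)},M_{(k',\ell')}}
 =(-1)^{k\ell'}\sigma_{M_k,M_{k'}}\otimes\sigma_{\tilde M_\ell,\tilde M_{\ell'}},
 \qquad
 \theta_{M_{(k,\ell)}}=(-1)^{k\ell}\theta_{M_k}\otimes\theta_{\tilde M_\ell}.
\end{equation}

\begin{thm}\label{thm:all}
The category $\Cone$ is a semi-simple ribbon tensor category, ribbon equivalent
to $\CQQ(q,\tilde q)$.
\end{thm}

These are Theorems~1.1 and~1.2 of~\cite{Ko}, except that the signs
in~\eqref{eq:signed} are missing from~\cite[Section~6.3]{Ko}. Without them no
braided equivalence exists; see Remark~\ref{rem:sign}.

Besides the standard formalism of VOAs and quantum groups, the proofs use three
results: the Temperley--Lieb presentation of $\CQ(q)$ (Theorem~\ref{thm:TL}),
the general theorem on $C_1$-cofinite modules (Theorem~\ref{thm:HLZ}), and the
structure of generic Verma modules (Section~\ref{sec:kac}). The second is a
substantial theorem, and we do not reprove it. Koshida uses it for his second
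theorem, and uses~\cite{KK} in its place for the first. The monoidal structure
that it provides exists for every VOA~\cite{Hu}, and it asserts nothing about
fusion rules, duals, semi-simplicity or quantum groups.

\subsection{Relation to other works}
The idea that a braiding can force rigidity is due to Etingof and
Penneys~\cite{EP}. Lemma~\ref{lem:zigzag} is an elementary instance of it that
also fixes the value of the loop. Its proof is Kauffman's check of the
Reidemeister moves~\cite{Kau} read backwards. Functors from quantum $\fsl$ to
Virasoro modules were built from the universal property of~\cite{EO,Os} by
Gannon and Negron~\cite{GN}, with rigidity and fusion rules as inputs.
Proposition~\ref{prop:bound} is the null vector argument of~\cite{BPZ}, in a
form close to~\cite[Section~3]{MY2}. The non-vanishing argument in
Proposition~\ref{prop:simples} occurs in~\cite[Section~2]{Os}. The failure of
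the first row and column to centralize each other underlies the non-degeneracy
result~\cite[Proposition~5.5.5]{CJORY}, and is noted for integral $t$
in~\cite[Remark~6.9]{MY1}.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:qg} gives a criterion for the existence of a braided functor
out of $\CQ(q)$. Section~\ref{sec:voa} lists what we need about tensor products
of modules, and Section~\ref{sec:vir} bounds the tensor products with
$W_{(1,0)}$ from above. Theorems~\ref{thm:row} and~\ref{thm:all} are proved in
Sections~\ref{sec:row} and~\ref{sec:all}.

\section{Quantum group}\label{sec:qg}

Powers of $q$ mean $q^z=e^{\pi\ii tz}$. We set
\[
 A=q^{1/2},\qquad \delta=-A^2-A^{-2}.
\]
Since $t$ is not rational, $q$ is not a root of unity, so $A^4\neq1$ and
$\delta\neq0$. All categories and functors are $\C$-linear, and monoidal
functors are strong. We omit associativity and unit isomorphisms from formulas.

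\subsection{Representation category}
We use the conventions of~\cite{Ko}; see~\cite{Kas} for the facts below. The
algebra $\cU_q(\fsl)$ has the usual generators $E$, $F$, $K^{\pm1}=q^{\pm H}$,
with $K$ group-like and
\begin{gather*}
 \Delta(E)=E\otimes1+K\otimes E,\qquad \Delta(F)=F\otimes K^{-1}+1\otimes F,\\
 \mathcal{R}=q^{H\otimes H/2}\sum_{n\geq0}
 \frac{q^{n(n-1)/2}(q-q^{-1})^n}{[n]_q!}\,F^n\otimes E^n .
\end{gather*}
The category $\CQ(q)$ is a semi-simple ribbon tensor category. Its braiding
$\sigma$ is $\mathcal{R}$ followed by the flip. Its simple objects $M_k$,
$k\geq0$, are self-dual, and with $M_{-1}=0$ we have
\begin{equation}\label{eq:CG}
 M_1\otimes M_k\simeq M_{k-1}\oplus M_{k+1},\qquad
 \theta_{M_k}=(-1)^kq^{k(k+2)/2}.
\end{equation}

\subsection{Skein relation and duality}

\begin{defn}
An object $X$ of a braided monoidal category is a \emph{Kauffman object} if
there is a decomposition $X\otimes X\simeq\mathbf{1}\oplus Z$ in which
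$\sigma_{X,X}$ acts as $-A^{-3}$ on $\mathbf{1}$ and as $A$ on $Z$.
\end{defn}

We assume neither that $X$ has a dual nor that $Z\neq0$. Let
$\iota\colon\mathbf{1}\to X\otimes X$ be the inclusion, and let
$\epsilon\colon X\otimes X\to\mathbf{1}$ be $\delta$ times the projection.
Since $A^{\pm1}+A^{\mp1}\delta=-A^{\mp3}$, we get the skein relation
\begin{equation}\label{eq:skein}
 \epsilon\iota=\delta,\qquad
 \sigma_{X,X}^{\pm1}=A^{\pm1}\,\id+A^{\mp1}\,\iota\epsilon .
\end{equation}

The module $M_1$ is a Kauffman object. Indeed, let $u_0$ be its highest weight
vector and $u_1=Fu_0$. The summands $M_2$ and $M_0$ of $M_1\otimes M_1$ are
generated by $u_0\otimes u_0$ and $u_0\otimes u_1-qu_1\otimes u_0$, and the
formula for $\mathcal{R}$ shows that $\sigma$ multiplies these vectors by $A$
and $-A^{-3}$.

\begin{lem}\label{lem:zigzag}
Every Kauffman object $X$ is self-dual. More precisely,
\begin{equation}\label{eq:zigzag}
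 (\epsilon\otimes\id_X)(\id_X\otimes\iota)=\id_X
 =(\id_X\otimes\epsilon)(\iota\otimes\id_X).
\end{equation}
\end{lem}

\begin{proof}
Write $\sigma=\sigma_{X,X}$. For $g\in\{\iota,\epsilon,\sigma\}$, put
$g_1=g\otimes\id_X$ and $g_2=\id_X\otimes g$. The hexagon axioms give
$\sigma_{X\otimes X,X}=\sigma_1\sigma_2$ and
$\sigma_{X,X\otimes X}=\sigma_2\sigma_1$. Naturality with respect to $\iota$
then gives $\sigma_1\sigma_2\iota_1=\iota_2$ and
$\sigma_2\sigma_1\iota_2=\iota_1$, that is,
\[
 \sigma_2\iota_1=\sigma_1^{-1}\iota_2,\qquad
 \sigma_1\iota_2=\sigma_2^{-1}\iota_1 .
\]
By~\eqref{eq:skein}, the first equation reads
\[
 A\iota_1+A^{-1}\iota_2\epsilon_2\iota_1
 =A^{-1}\iota_2+A\iota_1\epsilon_1\iota_2 .
\]
In terms of $\alpha=\iota_1(\id_X-\epsilon_1\iota_2)$ and
$\beta=\iota_2(\id_X-\epsilon_2\iota_1)$, this is $\beta=A^2\alpha$. The second
equation has the indices exchanged, so it is $\alpha=A^2\beta$. As $A^4\neq1$,
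we get $\alpha=\beta=0$. Hence
$\id_X-\epsilon_1\iota_2=\delta^{-1}\epsilon_1\alpha=0$ and
$\id_X-\epsilon_2\iota_1=\delta^{-1}\epsilon_2\beta=0$.
\end{proof}

\subsection{Universal property}
Quantum Schur--Weyl duality says that $\CQ(q)$ is obtained from the
Temperley--Lieb category by adding direct sums and summands. We use it in the
following form; see \cite[Chapter~XII]{Tu}, \cite[Theorem~2.1]{EO}, or
\cite[Theorem~2.4]{Os} and its proof.

\begin{thm}\label{thm:TL}
Let $\cD$ be an abelian monoidal category. Suppose that $X\in\cD$,
$\iota\colon\mathbf{1}\to X\otimes X$ and
$\epsilon\colon X\otimes X\to\mathbf{1}$ satisfy~\eqref{eq:zigzag} and
$\epsilon\iota=-q-q^{-1}$. Then there is a monoidal functor
$\cF\colon\CQ(q)\to\cD$ that sends $M_1$, with its morphisms $\iota$ and
$\epsilon$, to $(X,\iota,\epsilon)$.
\end{thm}

\begin{cor}\label{cor:functor}
For every Kauffman object $X$ of an abelian braided monoidal category $\cD$,
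there is a braided monoidal functor $\cF\colon\CQ(q)\to\cD$ with $\cF(M_1)=X$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:zigzag}, Theorem~\ref{thm:TL} applies. Both $M_1$ and $X$
satisfy~\eqref{eq:skein}, so $\cF$ preserves the braiding of $M_1$ with itself.
By the hexagon axioms, it preserves the braiding of any two tensor powers of
$M_1$. By naturality, this extends to direct sums of their summands, which
by~\eqref{eq:CG} are all the objects of $\CQ(q)$.
\end{proof}

\section{Category of modules for the Virasoro VOA}\label{sec:voa}

A $V$-module $W$ is always the direct sum of finite-dimensional generalized
$L_0$-eigenspaces $W_{[h]}$, with weights bounded below in each coset of $\Z$.
It is $C_1$-cofinite if $\sum_{n\geq2}L_{-n}W$ has finite codimension.
Intertwining operators are allowed to involve $\log x$.

\begin{thm}[{\cite[Theorem~3.1.4 and Main Theorem~(1)]{CJORY}}]\label{thm:HLZ}
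Let $c\in\C$ be arbitrary. The $C_1$-cofinite modules of the universal Virasoro
VOA are the modules of finite length whose composition factors are simple
quotients of reducible Verma modules. They form a braided monoidal category
under the construction of~\cite{HLZ}.
\end{thm}

In particular, $\Cone$ is closed under submodules, quotients and
contragredients. Its unit object is $V$. We need three properties of the
construction in~\cite{HLZ}, none of which mentions the associativity
isomorphisms.
\begin{enumerate}
\item[(T1)] There is an intertwining operator $\cY$ of type
$\binom{W_1\boxtimes W_2}{W_1\,W_2}$ whose coefficients span
$W_1\boxtimes W_2$. For $W_3\in\Cone$, each intertwining operator of type
$\binom{W_3}{W_1\,W_2}$ is $g\circ\cY$ for a unique morphism $g$.
\item[(T2)] The braiding satisfies
$\sigma_{W_1,W_2}\,\cY(w_1,x)w_2=e^{xL_{-1}}\cY(w_2,e^{\pi\ii}x)w_1$.
\item[(T3)] The twist $\theta=e^{2\pi\ii L_0}$ satisfies
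$\theta_{W_1\boxtimes W_2}
=\sigma_{W_2,W_1}\sigma_{W_1,W_2}(\theta_{W_1}\boxtimes\theta_{W_2})$.
\end{enumerate}

\section{Generic Virasoro VOA and modules}\label{sec:vir}

\subsection{The Kac table}\label{sec:kac}
The Kac table is the set of weights $h_{r,s}$ with $r,s\geq1$. Since $t$ is not
rational, $h_{r,s}=h_{r',s'}$ holds only for $(r',s')=\pm(r,s)$. Thus the
modules $W_{(k,\ell)}$ are pairwise non-isomorphic, and $h_{0,s}$ is not in the
table. Like all simple highest weight modules, they are self-contragredient.

By the Feigin--Fuchs theorem, a Verma module whose weight is outside the table
is simple. For $r,s\geq1$, the Verma module of weight $h_{r,s}$ has exactly one
non-zero proper submodule, which is the simple Verma module of weight
$h_{-r,s}$; see \cite[Chapters~5 and~6]{IK} or \cite[Section~2.2]{CJORY}. In
particular, $V=W_{(0,0)}$. Every Verma module has a composition factor outside
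the table, so none belongs to $\Cone$. Therefore:
\begin{enumerate}
\item[(H)] A non-zero highest weight module in $\Cone$ is simple, and its
weight lies in the Kac table.
\end{enumerate}

From now on, $X=W_{(1,0)}$, and $v$ is its highest weight vector, of weight
$h_{2,1}=\frac34t-\frac12$. The vector $(L_{-1}^2-tL_{-2})v$ is killed by $L_1$
and $L_2$. As $X$ is simple, it follows that
\begin{equation}\label{eq:null}
 L_{-1}^2v=tL_{-2}v .
\end{equation}

\subsection{An upper bound on the fusion rules}
Fix $k,\ell\geq0$ and put $r=k+1$, $s=\ell+1$. Let $w$ be the highest weight
vector of $W_{(k,\ell)}$, and set
\[
 P=X\boxtimes W_{(k,\ell)},\qquad \fn=\bigoplus_{n\geq1}\C L_{-n},\qquad
 \mu_\pm=h_{r\pm1,s}-h_{r,s}-h_{2,1}=\frac{1-t\pm(rt-s)}{2}.
\]
Let $f(x)$ be the series $\cY(v,x)w$ with its coefficients reduced modulo
$\fn P$. We put $W_{(-1,\ell)}=0$.

\begin{prop}\label{prop:bound}
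We have $P=P_+\oplus P_-$, where the submodule $P_\pm$ is zero or isomorphic to
$W_{(k\pm1,\ell)}$. Moreover, $f(x)=f_+x^{\mu_+}+f_-x^{\mu_-}$, where $f_\pm$
spans $P_\pm/\fn P_\pm$.
\end{prop}

\begin{proof}
Let $n\geq1$, $a\in X$ and $b\in W_{(k,\ell)}$. Modulo $\fn P$, the commutator
and iterate formulas contained in the Jacobi identity become
\begin{align}
 \cY(v,x)L_{-n}b&\equiv
 -\bigl(x^{1-n}\partial_x+(1-n)h_{2,1}x^{-n}\bigr)\cY(v,x)b,\label{eq:comm}\\
 \cY(L_{-n}a,x)b&\equiv
 -\sum_{j\geq0}\binom{1-n}{j}(-x)^{1-n-j}\,\cY(a,x)L_{j-1}b,\label{eq:iter}
\end{align}
where the sum is finite. Repeated use of~\eqref{eq:iter} reduces $a$ to $v$,
and repeated use of~\eqref{eq:comm} then reduces $b$ to $w$. By (T1), the
coefficients of $f$ therefore span $P/\fn P$.

Now apply the $L_{-1}$-derivation property and~\eqref{eq:null}, then
\eqref{eq:iter} with $n=2$, and then \eqref{eq:comm} with $n=1$:
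\[
 f''\equiv t\,\cY(L_{-2}v,x)w
 \equiv t\,\cY(v,x)\bigl(x^{-1}L_{-1}+x^{-2}L_0\bigr)w
 \equiv-tx^{-1}f'+th_{r,s}x^{-2}f .
\]
Since $\mu_++\mu_-=1-t$ and $\mu_+\mu_-=-th_{r,s}$, this says that
\[
 (x\partial_x-\mu_+)(x\partial_x-\mu_-)f=0 .
\]
On $x^\nu\,\C[\log x]$, the operator $x\partial_x-\mu$ is bijective if
$\nu\neq\mu$, and has kernel $\C x^\mu$ if $\nu=\mu$. As $\mu_+\neq\mu_-$, we
get $f=f_+x^{\mu_+}+f_-x^{\mu_-}$. The commutator formula for $L_0$ gives
$L_0f=(x\partial_x+h_{2,1}+h_{r,s})f$, so $f_\pm$ has weight $h_{r\pm1,s}$.

Lift $f_\pm$ to $p_\pm\in P_{[h_{r\pm1,s}]}$, taking $p_\pm=0$ if $f_\pm=0$,
and put $P_\pm=\cU(\fn)p_\pm$. Since $P=\C p_++\C p_-+\fn P$, induction on the
weight in each coset of $\Z$ gives $P=P_++P_-$. The difference
$h_{r+1,s}-h_{r-1,s}=rt-s$ is not an integer. Hence $P_\pm$ is the sum of all
$P_{[h]}$ with $h\in h_{r\pm1,s}+\Z$, and $P=P_+\oplus P_-$ as modules. If
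$P_\pm\neq0$, its lowest weight space is $\C p_\pm$, so it is a highest weight
module of weight $h_{r\pm1,s}$. We conclude by (H), which also gives $P_-=0$
when $k=0$.
\end{proof}

\section{Category of the first-row modules}\label{sec:row}

\subsection{Braiding}

\begin{prop}\label{prop:kauffman}
The module $X=W_{(1,0)}$ is a Kauffman object of $\Cone$.
\end{prop}

\begin{proof}
Take $(k,\ell)=(1,0)$ in Proposition~\ref{prop:bound}, so that
$X\boxtimes X=P_+\oplus P_-$. Skew-symmetry and the adjoint
operation~\cite[Sections~5.4 and~5.5]{FHL} turn the action of $V$ on $X$ into a
non-zero intertwining operator of type $\binom{V'}{X\,X'}$, where the prime
denotes the contragredient. Since $V'\simeq V$ and $X'\simeq X$, (T1) gives a
non-zero morphism $X\boxtimes X\to V$. It vanishes on $P_+$, so $P_-\simeq V$.

By Schur's lemma, $\sigma_{X,X}$ acts on each of $P_\pm$ by a scalar. Reducing
(T2) with $w_1=w_2=v$ modulo $\fn P$ gives
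$\sigma_{X,X}f(x)=f(e^{\pi\ii}x)$. Thus $\sigma_{X,X}$ acts on $P_\pm$ as
$e^{\pi\ii\mu_\pm}$. Here $\mu_+=t/2$ and $\mu_-=1-3t/2$, so these scalars are
$A$ and $-A^{-3}$.
\end{proof}

\subsection{Tensor structure}
Corollary~\ref{cor:functor} now provides a braided monoidal functor
\[
 \cF\colon\CQ(q)\to\Cone,\qquad \cF(M_1)=X .
\]
Only the case $\ell=0$ of the next statement is needed for
Theorem~\ref{thm:row}.

\begin{prop}\label{prop:simples}
For all $k,\ell\geq0$, we have
$\cF(M_k)\boxtimes W_{(0,\ell)}\simeq W_{(k,\ell)}$. In particular,
$\cF(M_k)\simeq W_{(k,0)}$.
\end{prop}

\begin{proof}
Fix $\ell$ and put $N_k=\cF(M_k)\boxtimes W_{(0,\ell)}$. For $k\geq0$, the unit
object is a summand of $M_k\otimes M_k$. Hence $W_{(0,\ell)}$ is a summand of
$\cF(M_k)\boxtimes N_k$, and so $N_k\neq0$.

The isomorphism $N_k\simeq W_{(k,\ell)}$ is clear for $k=-1$ and $k=0$. If it
holds for $k-1$ and $k$, then \eqref{eq:CG} gives
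\[
 X\boxtimes W_{(k,\ell)}\simeq X\boxtimes N_k
 \simeq N_{k-1}\oplus N_{k+1}\simeq W_{(k-1,\ell)}\oplus N_{k+1}.
\]
By Proposition~\ref{prop:bound}, the left-hand side is a summand of
$W_{(k-1,\ell)}\oplus W_{(k+1,\ell)}$. Since $N_{k+1}\neq0$, comparing
composition factors gives $N_{k+1}\simeq W_{(k+1,\ell)}$.
\end{proof}

\subsection{Ribbon structure}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
The category $\CQ(q)$ is semi-simple, and $\cF$ sends its simple objects to the
pairwise non-isomorphic simple modules $W_{(k,0)}$. So $\cF$ is fully faithful,
with essential image $\Crow(t)$. Since $\cF$ is monoidal, $\Crow(t)$ is closed
under $\boxtimes$ and is rigid. The universal property (T1) restricts to
$\Crow(t)$, so $\boxtimes$ is also the tensor product formed within $\Crow(t)$,
which is the one used in~\cite{Ko}.

Thus $\cF\colon\CQ(q)\to\Crow(t)$ is a braided tensor equivalence. Finally,
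$h_{k+1,1}=k(k+2)t/4-k/2$, so $e^{2\pi\ii L_0}$ acts on $W_{(k,0)}$ as
$(-1)^kq^{k(k+2)/2}$. By~\eqref{eq:CG}, it is the image under $\cF$ of the
ribbon structure of $\CQ(q)$.
\end{proof}

\section{The category of the $C_1$-cofinite modules}\label{sec:all}

\subsection{Quantum group dual}
Replacing $t$ by $t^{-1}$ leaves $V$ unchanged and transposes the Kac table.
So Section~\ref{sec:row} also gives a braided monoidal functor
$\tilde\cF\colon\CQ(\tilde q)\to\Cone$ that preserves twists, with
$\tilde\cF(\tilde M_\ell)\simeq W_{(0,\ell)}$. Here $\tilde q^z$ means
$e^{\pi\ii z/t}$. As a tensor category, $\CQQ(q,\tilde q)$ is the Deligne
product of the semi-simple categories $\CQ(q)$ and $\CQ(\tilde q)$. We can
therefore define
\[
 \cG\colon\CQQ(q,\tilde q)\to\Cone,\qquad
 \cG(M\otimes\tilde M)=\cF(M)\boxtimes\tilde\cF(\tilde M).
\]
We make $\cG$ monoidal in the standard way~\cite[Section~5]{JS}. For objects
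$U_j$ in the image of $\cF$ and $\tilde U_j$ in the image of $\tilde\cF$, we use
\[
 J_{12}=\id\boxtimes\sigma_{\tilde U_1,U_2}\boxtimes\id\colon\
 U_1\boxtimes\tilde U_1\boxtimes U_2\boxtimes\tilde U_2\to
 U_1\boxtimes U_2\boxtimes\tilde U_1\boxtimes\tilde U_2,
\]
followed by the monoidal structures of $\cF$ and $\tilde\cF$. The coherence
condition holds because, by the hexagon axioms, both ways of sorting three
pairs equal $\sigma_{\tilde U_1,U_3}\circ
(\sigma_{\tilde U_1,U_2}\boxtimes\sigma_{\tilde U_2,U_3})$, with identity
factors omitted.

Proposition~\ref{prop:simples} gives $\cG(M_{(k,\ell)})\simeq W_{(k,\ell)}$.
Hence $\cG$ is fully faithful, and its essential image consists of the
semi-simple objects of $\Cone$. Also, each $W_{(k,\ell)}$ is self-dual, because
$M_{(k,\ell)}$ is.

\subsection{Semi-simplicity}
The next result was first proved in~\cite{CJORY}. With duals available, a
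standard argument (cf.~\cite[Section~4.2]{EGNO}) reduces it to the vacuum
module.

\begin{prop}\label{prop:ss}
The category $\Cone$ is semi-simple.
\end{prop}

\begin{proof}
An extension of one simple module by another in $\Cone$ splits if it contains,
outside the submodule, an $L_0$-eigenvector killed by all $L_n$ with $n>0$.
Indeed, by (H), such a vector generates a simple complement. We apply this to
an extension $0\to W\to N\to V\to0$, where $W$ is simple of highest weight $h$.
\begin{itemize}
\item If $h\notin\Z_{\leq0}$, then $N_{[0]}$ is one-dimensional and
$N_{[-n]}=0$ for $n>0$. Any non-zero vector of $N_{[0]}$ will do.
\item If $h=0$, then $W\simeq V$, so $N_{[1]}=0$ and $N_{[-n]}=0$ for $n>0$.
Hence $2L_0=[L_1,L_{-1}]$ vanishes on $N_{[0]}$, and any vector of $N_{[0]}$
outside $W$ will do.
\item If $h\in\Z_{<0}$, pass to the contragredient sequence
$0\to V\to N'\to W\to0$. The lowest weight space $N'_{[h]}$ is one-dimensional
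and is not contained in $V$. So this sequence splits, and hence so does the
original one.
\end{itemize}
Thus $\mathrm{Ext}^1(V,W)=0$ in $\Cone$ for all simple $W$. Since all objects
have finite length, $V$ is projective.

A simple module $W\in\Cone$ is self-dual, so the functor $W\boxtimes-$ is its
own left and right adjoint, and is therefore exact. Then
$\Hom(W,-)\simeq\Hom(V,W\boxtimes-)$ is exact as well. All simple objects are
thus projective, and induction on the length finishes the proof.
\end{proof}

\subsection{Braiding and twist}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Proposition~\ref{prop:ss}, $\cG$ is a monoidal equivalence, so $\Cone$ is a
tensor category. Its twist is a ribbon structure, since it acts by scalars on
the simple objects and these are self-dual. It remains to show that the twist
and the braiding correspond to~\eqref{eq:signed}.

From~\eqref{eq:h} we get
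\[
 h_{k+1,\ell+1}-h_{k+1,1}-h_{1,\ell+1}=-k\ell/2 .
\]
This gives the formula for the twist. Together with (T3) and
$W_{(k,0)}\boxtimes W_{(0,\ell)}\simeq W_{(k,\ell)}$, it also gives
\begin{equation}\label{eq:monodromy}
 \sigma_{W_{(0,\ell)},W_{(k,0)}}\,\sigma_{W_{(k,0)},W_{(0,\ell)}}
 =(-1)^{k\ell}.
\end{equation}
By the hexagon axioms,
\[
 J_{21}\circ\sigma_{U_1\boxtimes\tilde U_1,\,U_2\boxtimes\tilde U_2}
 =\bigl(\id\boxtimes\sigma_{\tilde U_2,U_1}\sigma_{U_1,\tilde U_2}
 \boxtimes\id\bigr)
 \circ\bigl(\sigma_{U_1,U_2}\boxtimes\sigma_{\tilde U_1,\tilde U_2}\bigr)
 \circ J_{12}.
\]
For $U_1=\cF(M_k)$ and $\tilde U_2=\tilde\cF(\tilde M_{\ell'})$, the first
factor on the right is $(-1)^{k\ell'}$ by~\eqref{eq:monodromy}. Since $\cF$ and
$\tilde\cF$ are braided, this is the formula for the braiding.
\end{proof}

\begin{rem}\label{rem:sign}
In~\cite[Proposition~6.3]{Ko}, the scalar~\eqref{eq:monodromy} is taken to
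be~$1$, which leads to~\eqref{eq:signed} without the signs. No other choice of
functor can remove them. The tensor square of $M_{(k,\ell)}$, and hence that of
$W_{(k,\ell)}$, has length $(k+1)(\ell+1)$. So every tensor equivalence sends
$\{M_{(1,0)},M_{(0,1)}\}$ to $\{W_{(1,0)},W_{(0,1)}\}$. The double braiding of
the second pair is $-1$, whereas that of the first pair is $1$ for the unsigned
product of the two $R$-matrices.
\end{rem}

\end{document}
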